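\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{On the Regularity of Non-Scattering Anisotropic Inhomogeneities at Glancing Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An inhomogeneity with smooth coefficients and leading coefficient $A$ that does not scatter a wave $v$ is known to have a smooth boundary where $V=(A-I)\nabla v$ is transversal to it. We allow $V$ to be tangent, and we start from a Lipschitz boundary. Near a point where $V\ne0$ the boundary is shown to be $C^\infty$ if the inhomogeneity is strictly convex along the integral curves of $V$. It is analytic if, in addition, the coefficients are analytic and the contact is of finite order. In the plane $V\neq0$ suffices for both conclusions. In higher dimensions we show by examples that neither the convexity nor its strictness can be omitted. The proof rests on a transport equation for the volume potential of the inhomogeneity.
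\end{abstract}

\section{Introduction}

An inhomogeneous medium is non-scattering, for a given wave number and incident wave, if the scattered field vanishes outside its support. The wave number is then a real transmission eigenvalue \cite{CCH}. Much more is true, since the scattered field has prescribed Cauchy data on the boundary of the support, which thereby becomes a free boundary. When only the refractive index jumps, this observation leads to the regularity theorems of \cite{CV,SS}; see \cite{CVs} for a survey. We are concerned with a jump in the leading coefficient.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outer normal $\nu$, and let $k>0$. Let $A$ be a real, symmetric, positive definite matrix function and $n$ a real function, both given and $C^\infty$ in a neighborhood of $\overline\Omega$. If the medium $(A,n,\Omega)$ does not scatter $v$, then the total field $u\in H^1(\Omega)$ satisfies
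\begin{equation}\label{ITP}
\begin{aligned}
\nabla\cdot A\nabla u+k^2nu&=0\quad\text{in }\Omega, &\qquad \Delta v+k^2v&=0\quad\text{near }\overline\Omega,\\
u&=v\quad\text{on }\partial\Omega, & \nu^\top A\nabla u&=\partial_\nu v\quad\text{on }\partial\Omega .
\end{aligned}
\end{equation}
The real part of any complex multiple of $(u,v)$ is again a solution, so we take $u$ and $v$ real. We set
\[
V=(A-I)\nabla v .
\]

Cakoni, Vogelius and Xiao \cite[Theorem 2.1]{CVX} proved that a $C^{1,\alpha}$ boundary is $C^\infty$, and analytic for analytic coefficients, near every point $P$ at which
\begin{equation}\label{ND}
\nu^\top V(P)\neq0 .
\end{equation}
Kow, Salo and Shahgholian \cite{KSS1} lowered the initial regularity to Lipschitz when $\nu^\top V$ has one sign and is bounded away from zero near $P$. Neither theorem applies at a \emph{glancing point}, where $V$ is non-zero and tangent to $\partial\Omega$. For a plane wave and an isotropic medium these points form the shadow boundary, so they cannot be avoided; this limitation is pointed out in \cite[Section 3.2]{CVX} and \cite{HV}. The results we know of that dispense with \eqref{ND} concern corners and edges \cite{CX,KSS2}.

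In this paper \eqref{ND} is replaced by $V(P)\ne0$ together with strict convexity along $V$:
\begin{equation}\label{C}
\parbox{0.83\textwidth}{\it In some neighborhood of $P$, every arc of an integral curve of $V$ with both endpoints in $\overline\Omega$ lies, apart from its endpoints, in $\Omega$.}
\end{equation}
The hypotheses of \cite{CVX} and of \cite{KSS1} each imply \eqref{C}. Condition \eqref{C} also allows $\nu^\top V$ to change sign, and to vanish to any order. We prove that under \eqref{C} a Lipschitz boundary is $C^\infty$ near $P$. For analytic coefficients it is analytic as soon as the integral curve through $P$ has contact of finite order with it. When $d=2$, the condition $V(P)\neq0$ alone gives both conclusions (Theorem \ref{main}). For $C^{1,\alpha}$ boundaries we obtain a criterion involving a single curve: it is enough that the integral curve through $P$ move away from $\Omega$ quadratically, whereas \eqref{ND} asks that it do so linearly (Corollary \ref{cor}).

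One might hope that $V(P)\ne0$ suffices in every dimension. This is false. For $d\ge3$ we construct a non-scattering medium, homogeneous and isotropic near $P$, whose boundary has an isolated singularity at a point $P$ where an integral curve touches it quadratically from the inside (Example \ref{concave}). Thus at a generic glancing point the side of the contact decides whether regularity holds. A similar dichotomy is known for the linear oblique derivative problem with a tangential field \cite{EK}.

The hodograph transform of \cite{CVX} degenerates at glancing points. We work instead with the volume potential of $\Omega$, which outside $\Omega$ satisfies a transport equation along $V$. For constant coefficients this is the structure behind Baiocchi's transformation \cite{Bai} and Richardson's conserved moments \cite{Ric}. We combine it with the classification of global solutions in \cite{CKS} and with a scaling argument in the spirit of \cite{Sim}. Analyticity is obtained by estimating derivatives against powers of a cutoff function, as in \cite{Kato}, with cutoffs adapted to the flow. We do not track finite smoothness of the coefficients, and for $d\geq3$ we leave open whether analytic coefficients exclude contact of infinite order under \eqref{C}.

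\section{The Volume Potential and the Main Result}

Throughout this section $V(P)\neq0$, and either \eqref{C} holds or $d=2$. Let $\chi$ be the characteristic function of $\Omega$ and put $w=(v-u)\chi$. Then $w\in H^1$, and the weak form of \eqref{ITP} reads
\[
\nabla\cdot A\nabla w+k^2nw=\nabla\cdot(\chi V)+k^2(n-1)v\chi\qquad\text{near }P.
\]
Choose smooth coordinates $x=(x',x_d)$, $x'=(t,x'')$, in which $P=0$ and $V=\partial_t$; take them analytic if $A$ is. A Lipschitz boundary is a graph in an open set of directions, and we may pick one that is not parallel to $V$. So we may also assume that, near $0$,
\[
\Omega=\{x_d>\phi(x')\},\qquad Lw=\partial_t\chi+c_0\chi .
\]
Here $\phi$ is Lipschitz, $c_0$ is smooth, and $L=a_{ij}\partial_i\partial_j+a_i\partial_i+a_0$ is elliptic with smooth coefficients. We extend these objects to the whole space.

Let $f$ solve $Lf=\chi$ in a small ball about $0$, and put $g=\partial_tf-w$. With the second order operator $L_1=[L,\partial_t]-c_0L$ we have
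\begin{equation}\label{sys}
Lf=\chi,\qquad Lg=L_1f,\qquad\text{and}\qquad \partial_tf=g\quad\text{outside }\overline\Omega .
\end{equation}
The first two equations make $g$ as regular as $f$. The third therefore allows us to carry regularity towards $\partial\Omega$ along segments lying outside $\Omega$.

Call $h(x)=\phi(x')-x_d$ the \emph{depth} of an exterior point; it is comparable to the distance to $\Omega$. Condition \eqref{C} means that $\phi(t_2,x'')<\max\{\phi(t_1,x''),\phi(t_3,x'')\}$ whenever $t_1<t_2<t_3$. By compactness the difference of the two sides is at least some $c(\tau)>0$ when $t_3-t_2=t_2-t_1=\tau$. Moreover, from any point $\phi$ increases in one of the two $t$-directions. Hence, for small $\tau$,
\begin{equation}\label{escape}
\parbox{0.83\textwidth}{\it every exterior point near $0$ is the start of a segment of length $2\tau$, parallel to the $t$-axis, along which $h$ increases, in total by at least $c(\tau)$.}
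\end{equation}

Let $E$ be a properly supported parametrix of $L$. Modulo smooth functions, $f=E\chi$ and $g=EL_1E\chi$. We write $S$ for either of $E$ and $EL_1E$. Both are pseudodifferential operators of order $-2$, so their kernels satisfy
\begin{equation}\label{ker}
|\nabla_x^\kappa S(x,y)|\le C|x-y|^{2-d-\kappa},\qquad\kappa\ge1,
\end{equation}
and $\nabla^2f$ is locally in BMO; see \cite{Stein}. Furthermore, as $r\to0$ and $X\to X_\infty$,
\begin{equation}\label{kerlim}
r^{d-2+\kappa}\,\nabla_x^\kappa E(X+rz,X+ry)\to\nabla^\kappa\Gamma(z-y)
\end{equation}
locally uniformly in $z\ne y$, where $\Gamma$ is the fundamental solution of $a_{ij}(X_\infty)\partial_i\partial_j$. We shall compare $\Omega$ with smooth domains by means of the following standard fact.

\begin{lemma}\label{smoothdom}
Let $D=\{x_d>q(x')\}$ with $q$ smooth. For smooth $F$ and any $l$ there is a smooth $J$, with $J=|\nabla J|=0$ on $\partial D$, such that $E(F\chi_D)-J\chi_D\in C^l$. For every $\kappa$ there are $C$ and $N$, independent of $q$, such that $|\nabla^\kappa S\chi_D|\le C(1+\|q\|_{C^N})^N$ near $0$ outside $\overline D$. The norm is taken on a fixed ball.
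\end{lemma}

\begin{proof}
Put $\sigma=x_d-q$ and $\omega=a_{ij}\partial_i\sigma\partial_j\sigma\ge c$. Since $L(b\sigma^{i+2})=(i+2)(i+1)\omega b\sigma^i+O(\sigma^{i+1})$, we find recursively $J=\sum_{i=2}^{l+2}b_i\sigma^i$ and a smooth $b$ with $L(J\chi_D)=F\chi_D+b\sigma_+^{l+1}$. This gives the first assertion. The functions $b_i,b$ are polynomials in $1/\omega$ and in derivatives of $\sigma$, $F$ and the coefficients, so all bounds are polynomial in finitely many derivatives of $q$. Since $L_1(J\chi_D)=(L_1J)\chi_D$, a second application covers $EL_1E$.
\end{proof}

We measure the regularity of $\phi$ by
\[
\beta_m(x',r)=\min\{\|\phi-q\|_{L^\infty(B(x',r))}:\ q\text{ a polynomial of degree}\le m\}.
\]

\begin{lemma}\label{flat}
$\beta_1(x',r)/r\to0$ as $r\to0$, uniformly for $x'$ near $0$.
\end{lemma}

\begin{proof}
Let $X_j\in\partial\Omega$ converge to $X_\infty$, and let $r_j\to0$. Along a subsequence the sets $(\Omega-X_j)/r_j$ converge to a Lipschitz epigraph $\Omega_\infty$. It suffices to show that this is a half-space.

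Since $\nabla^2f\in\mathrm{BMO}$, the functions $r_j^{-2}f(X_j+r_jz)$ are bounded in $W^{2,p}_{\rm loc}$ for all $p<\infty$, after subtraction of quadratic polynomials with Hessians of size $O(|\log r_j|)$. A subsequence converges weakly to a function $f_\infty$ with $\nabla^2f_\infty\in\mathrm{BMO}(\R^d)$ and
\[
a_{ij}(X_\infty)\partial_i\partial_jf_\infty=\chi_{\Omega_\infty}+\text{const}.
\]

We claim that $\nabla^3f_\infty=0$ outside $\overline\Omega_\infty$. By \eqref{ker}, $|\nabla^3f|+|\nabla^3g|\le C/h$ outside $\overline\Omega$. If \eqref{C} holds, integration of $\partial_t\nabla^3f=\nabla^3g$ along the segment in \eqref{escape} gives
\[
h|\nabla^3f|\le Ch/c(\tau)+C\tau .
\]
Hence $h|\nabla^3f|\to0$ uniformly as $h\to0$, which proves the claim. If $d=2$, the bound on $\nabla^3g$ shows that $\partial_t\nabla^3f_\infty=0$ outside $\overline\Omega_\infty$. By the equation $\nabla^3f_\infty$ is then affine in this connected set. It tends to zero at large depth, so it vanishes.

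Subtracting a quadratic polynomial we may assume $f_\infty=0$ outside $\Omega_\infty$, and then the constant above is zero. The BMO function $\nabla^2f_\infty$ vanishes on a fixed proportion of every ball centered at $0$, so its $L^p$ averages over these balls are bounded. Thus $|f_\infty(z)|\le C|z|^2$. Now \cite[Theorem II]{CKS} states that a function of quadratic growth on $\R^d$, whose Laplacian is $\chi_D$ and which vanishes with its gradient off $D$, equals $(z_1)_+^2/2$ in suitable coordinates, provided $0\in\partial D$ and the minimal width of $B_R\setminus D$ is not $o(R)$ as $R\to\infty$. The complement of $\Omega_\infty$ contains a cone, so this applies after a linear change of variables.
\end{proof}

\begin{lemma}\label{boot}
$\phi$ is $C^\infty$ near $0$.
\end{lemma}

\begin{proof}
Let $m\ge1$ be an integer and suppose that $\phi\in C^\lambda$ near $0$ for every $\lambda<m$. This is true for $m=1$. We show that $\phi\in C^\mu$ near $0$ for every $\mu\in(m,m+1)$. Our hypotheses hold at all boundary points near $P$, so the lemma follows by induction. Fix $\kappa=m+3$, let $N\geq2$ be as in Lemma \ref{smoothdom}, put $\lambda=m-1/N$, and fix a small $r_0>0$.

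\smallskip\noindent
\emph{An estimate of the potentials.} Let $x$ be an exterior point of depth $h$. Suppose that $\beta_m(x',R)\le B(R/h)^\mu$ for $h\le R\le r_0$, where $B/h$ is small. Let $q$ attain $\beta_m(x',h)$ and let $D=\{x_d>q\}$. Comparison with the Taylor polynomial of $\phi\in C^\lambda$ shows that the coefficients of $q$ are $O(h^{-1/N})$. Hence $|\nabla^\kappa S\chi_D|\le C/h$ outside $\overline D$. Comparing the best approximations on dyadic balls, and using $\mu>m$, we also get
\begin{equation}\label{growth}
|(\phi-q)(y')|\le CB(1+|y'-x'|/h)^\mu\qquad\text{for }|y'-x'|\le r_0 .
\end{equation}
As $B/h$ is small, $|x-y|\ge c(h+|y'-x'|)$ on the support of $\chi-\chi_D$. We write
\begin{equation}\label{split}
\nabla^\kappa S\chi(x)=\nabla^\kappa S\chi_D(x)+\int\nabla_x^\kappa S(x,y)(\chi-\chi_D)(y)\,dy .
\end{equation}
The region $|y'-x'|>r_0$ contributes $O(1)$. Since $\kappa>\mu+1$, \eqref{ker} and \eqref{growth} yield
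\begin{equation}\label{pot}
|\nabla^\kappa f(x)|+|\nabla^\kappa g(x)|\le C(Bh^{1-\kappa}+h^{-1}).
\end{equation}

\smallskip\noindent
\emph{Choice of a blow-up sequence.} Under \eqref{C}, choose a small $T$ with $\phi(\pm T,0)\ne0$. Then choose $\delta$ so small that no boundary point has $|t|=T$ and $|(x'',x_d)|\le\delta$. On boundary points with $|t|<T$ put $\varrho=(\delta-|(x'',x_d)|)_+$; note that this expression does not involve $t$. If \eqref{C} is not assumed, so that $d=2$, put $\varrho=(\delta-|x|)_+$. For $\epsilon>0$ the number
\[
M_\epsilon=\sup\Big\{\frac{\varrho(X)^2\,\beta_m(X',r)}{r^\lambda\max(r,\epsilon)^{\mu-\lambda}}:\ X\in\partial\Omega,\ \varrho(X)>0,\ 0<r\le r_0\Big\}
\]
is finite. If it stays bounded as $\epsilon\to0$, then $\phi\in C^\mu$ near $0$ by Campanato's criterion. Suppose instead that $M_{\epsilon_j}\to\infty$, and let $(X_j,r_j)$ attain half the supremum. Put $b_j=\beta_m(X_j',r_j)$ and $\varrho_j=\varrho(X_j)$. From $b_j\le Cr_j^\lambda$, $\mu-\lambda<2$ and Lemma \ref{flat} we obtain
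\[
r_j/\varrho_j\to0,\qquad b_j/r_j^\mu\to\infty,\qquad b_j/r_j\to0 .
\]
Moreover
\begin{equation}\label{env}
\beta_m(X',r)\le8b_j\max\{(r/r_j)^\lambda,(r/r_j)^\mu\}\qquad\text{if }\varrho(X)\ge\varrho_j/2,\ r\le r_0 .
\end{equation}

Let $q_j$ attain $b_j$, and set $\psi_j(\xi)=b_j^{-1}(\phi-q_j)(X_j'+r_j\xi)$. By \eqref{growth}, $|\psi_j(\xi)|\le C(1+|\xi|)^\mu$ for $|\xi|\le r_0/r_j$. By \eqref{env}, on balls of radius $r\le1$ the $\psi_j$ are within $8r^\lambda$ of polynomials of degree $\le m$, so they form a locally precompact family. Passing to a subsequence, $X_j\to X_\infty$ and $\psi_j\to\psi$ locally uniformly. On the unit ball, $\psi$ has distance $1$ from the polynomials of degree $\le m$. By Lemma \ref{flat} we may also assume that the graphs of $\phi$ and $q_j$, magnified by $1/r_j$ about $X_j$, converge to one plane $z_d=\ell(z')$.

We apply \eqref{split} with $q=q_j$ and use \eqref{kerlim} and dominated convergence. Since $b_j/r_j^{\kappa-2}\to\infty$, the first term of \eqref{split} disappears in the limit. For $z$ below the plane we find
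\begin{equation}\label{lim}
\frac{r_j^{\kappa-1}}{b_j}\nabla^\kappa f(X_j+r_jz)\ \longrightarrow\ F(z):=-\int_{\R^{d-1}}\nabla^\kappa\Gamma\big(z-(\xi,\ell(\xi))\big)\psi(\xi)\,d\xi .
\end{equation}

\smallskip\noindent
\emph{The limit vanishes.} Fix $R$. Let $x$ have depth $h\in[r_j,Rr_j]$, and suppose the boundary point above $x$ has $\varrho\ge\varrho_j/2$. For large $j$, \eqref{pot} and \eqref{env} give
\begin{equation}\label{unif}
\frac{r_j^{\kappa-1}}{b_j}\big(|\nabla^\kappa f(x)|+|\nabla^\kappa g(x)|\big)\le C\,\frac{r_j}h ,
\end{equation}
with $C$ independent of $R$. Assume \eqref{C}, and let $1<\ell(z')-z_d<R$. We follow the segment in \eqref{escape} from $X_j+r_jz$ until the depth equals $Rr_j$. For any fixed $\tau$ and large $j$ this takes a time of at most $2\tau$. Along the segment $(x'',x_d)$ is constant, so the boundary points above it satisfy $\varrho\ge\varrho_j-O(r_j)\geq\varrho_j/2$; they cannot reach $|t|=T$. Integrating $\partial_t\nabla^\kappa f=\nabla^\kappa g$ and using \eqref{unif}, we get $|F(z)|\le C/R+C\tau$. Hence $F=0$ where $\ell(z')-z_d>1$. If instead $d=2$, \eqref{unif} shows that in this region $F$ is independent of $t$ and tends to zero at large depth. Since $a_{ij}(X_\infty)\partial_i\partial_jF=0$, again $F=0$ there. By analyticity, $F=0$ everywhere below the plane.

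A linear change of variables makes $\Gamma$ the Newtonian kernel and the plane horizontal. Then $F=0$ implies $(\partial^\gamma\mathcal P_h)*\psi=0$ for all $h>0$ and $|\gamma|=\kappa-1$, where $\mathcal P_h$ is the Poisson kernel. For a test function $\theta$ we have $|\partial^\gamma\mathcal P_h*\theta|\le C(1+|\xi|)^{-d-|\gamma|}$ uniformly in $h\le1$. Letting $h\to0$ gives $\partial^\gamma\psi=0$. So $\psi$ is a polynomial, and by its growth its degree is at most $m$. This is a contradiction.
\end{proof}

For analytic coefficients the system \eqref{sys} also yields factorial bounds on the derivatives of $\phi$. We give that argument in the Appendix. Together with Lemma \ref{boot} it proves our main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $A$ and $n$ be real and $C^\infty$ near $\overline\Omega$, with $A$ symmetric and positive definite, and let $(u,v)$ be a real solution of \eqref{ITP}. Let $P\in\partial\Omega$ satisfy $(A-I)\nabla v(P)\neq0$. If $d\ge3$, assume \eqref{C}.
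\begin{enumerate}
\item[(a)] The boundary $\partial\Omega$ is $C^\infty$ near $P$.
\item[(b)] Let $A$ and $n$ be real analytic near $P$. If $d\ge3$, assume that the integral curve of $V$ through $P$ does not have contact of infinite order with $\partial\Omega$ at $P$. Then $\partial\Omega$ is real analytic near $P$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under \eqref{C} the contact condition in (b) is also necessary for analyticity. Indeed, an analytic curve having contact of infinite order with an analytic hypersurface lies in it, and \eqref{C} forbids this.
\end{remark}

If the boundary is known to be $C^{1,\alpha}$, as in \cite{CVX}, it is enough to inspect one curve.

\begin{corollary}\label{cor}
Let $A,n,u,v$ be as in Theorem \ref{main}, and let $\partial\Omega$ be $C^{1,\alpha}$ near $P$. Suppose that the integral curve $x(t)$ of $V$ with $x(0)=P$ satisfies
\begin{equation}\label{quad}
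\limsup_{t\to0}\ t^{-2}\operatorname{dist}(x(t),\Omega)>0 .
\end{equation}
Then $\partial\Omega$ is $C^\infty$ near $P$, and real analytic there if $A$ and $n$ are.
\end{corollary}

\begin{proof}
By \eqref{quad}, $V(P)\ne0$. Near $P$ let $w_0>0$ solve $\nabla\cdot A\nabla w_0+k^2nw_0=0$ in $\Omega$ and vanish on $\partial\Omega$. The function $w$ solves the same equation with a smooth right-hand side, and also vanishes on $\partial\Omega$. In this situation $b=w/w_0$ is $C^{1,\alpha}$ up to the boundary \cite[Theorem 2.4]{DS}. On $\partial\Omega$ we have $\nu^\top V=\nu^\top A\nabla w=b\,\nu^\top A\nabla w_0$. By Hopf's lemma it follows that $\phi_t=b_1\omega$, with $b_1\in C^1$ and $\omega$ continuous and positive.

If $b_1(0)\ne0$, then $\phi$ is strictly monotone in $t$ and the curve is transversal. If $b_1(0)=0$, then $\phi(t,0)=\frac12\partial_tb_1(0)\omega(0)t^2+o(t^2)$, and \eqref{quad} gives $\partial_tb_1>0$ near $0$. So $\phi_t(\cdot,x'')$ has at most one zero, where it passes from negative to positive. In both cases \eqref{C} holds and the contact is of finite order.
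\end{proof}

\section{Concluding Remarks}

\subsection{Examples of Singular Glancing Points}

The square in \cite[Section 3.1]{CVX} shows that $V(P)\ne0$ cannot be dropped. We now examine \eqref{C}. Let $d\ge3$, and write $x=(t,y)$ with $y=(x'',x_d)$. The first example uses the same mechanism as that square.

\begin{example}[Convexity that is not strict]
Let $A=aI$ and $n=a$ with a positive constant $a\ne1$. Let $\Omega=(0,\pi/k)\times D$, where $D\subset\R^{d-1}$ is any bounded Lipschitz domain. Then $u=v=\cos kt$ solves \eqref{ITP}. On the lateral boundary $V\ne0$, and no integral curve leaves $\overline\Omega$ and returns. Yet this boundary is no more regular than $\partial D$.
\end{example}

\begin{example}[Quadratic contact from the inside]\label{concave}
\emph{Let $k>0$, $m\ge2$ and $v=\sin(kt+\pi/4)$. There is a medium $(A,n,\Omega)$, with $C^\infty$ coefficients and $n>0$, that does not scatter $v$, and a point $P\in\partial\Omega$ with the following properties. Near $P$ we have $n=1$ and $A=aI$ with a constant $a>1$, and $V(P)\ne0$. The integral curve through $P$ touches $\partial\Omega$ from the inside, with non-degenerate quadratic contact. The boundary is $C^m$, and $C^\infty$ away from $P$, but it is not $C^\infty$ near $P$.}

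Let $a\in(1,2]$ and $L=a\Delta+k^2$. By the Cauchy--Kovalevskaya theorem, solve $LW_0=v_t$ in $\{x_d>-|x'|^2\}$ with zero Cauchy data on the paraboloid, and extend $W_0$ by zero. Fix a small ball $B_R$ about $0$, independent of $a$, on which $v$ and $v_t$ are positive, $-L$ is coercive, and $W_0>0$ above the paraboloid.

We perturb $W_0$ by a singular source that does not depend on $t$. Let $\mu=m+5/2$, and let $\theta$ be the angle between $y$ and the negative $x_d$-axis. Let $Y(\theta)$, $0\le\theta<\pi$, be the Gegenbauer function for which $|y|^\mu Y(\theta)$ is harmonic and $Y(0)=1$. Let $\eta(\theta)$ be smooth, equal to $1$ on $[0,3\pi/4]$ and to $0$ near $\pi$. Using a Bessel function, put
\[
F(y)=|y|^{-(d-3)/2}J_{\mu+(d-3)/2}\big(k|y|/\sqrt a\big)\,Y(\theta)\eta(\theta),\qquad G=LF .
\]
Then $G\in C^{m,1/2}$ is smooth for $y\ne0$ and is supported in $\{x_d\ge|x''|\}$. Let $F_\tau,G_\tau$ be the translates by $\tau$ in the $x_d$-direction, $|\tau|\le R/32$. Let $W\geq0$ be the unique solution of the obstacle problem
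\[
LW=(v_t+\epsilon G_\tau)\chi_{\{W>0\}}\quad\text{in }B_R,\qquad W=W_0\quad\text{on }\partial B_R .
\]
As $\epsilon\to0$, $W\to W_0$ uniformly in $x$ and $\tau$. Regular free boundary points are stable under such perturbations, with uniform estimates \cite{Caf,Bla,KN}. So for small $\epsilon>0$ we have $\{W>0\}=\{x_d>\phi_\tau(x')\}$ in $B_{R/2}$, where $\phi_\tau$ is bounded in $C^{m+1}$ and is $C^\infty$ wherever $G_\tau$ is. By uniqueness and compactness, $\phi_\tau$ depends continuously on $\tau$ and is $C^2$-close to $-|x'|^2$. In particular $\partial_t^2\phi_\tau<0$, and we may assume $|\nabla\phi_\tau|\le1/2$.

By the intermediate value theorem there is a $\tau$ with $\max_t\phi_\tau(t,0)=\tau$. Let $t_*$ be the maximum point and $P=(t_*,0,\tau)$. Since $\phi_\tau\le\tau+|x''|/2$, the source $G_\tau$ vanishes where $W=0$. With $\chi=\chi_{\{W>0\}}$ we therefore have
\begin{equation}\label{ex}
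L(W-\epsilon F_\tau)=v_t\chi\qquad\text{in }B_{R/2}.
\end{equation}
The singular line of $G_\tau$ meets the free boundary only at $P$, so the free boundary is smooth elsewhere. If it were smooth near $P$, then by \eqref{ex} and Lemma \ref{smoothdom}, $F_\tau$ would be smooth up to the boundary from below. This is not so, since $F\sim c|y|^\mu$ with $c\ne0$ on the ray $\theta=0$.

Put $w=(a-1)W_t$. Differentiation of \eqref{ex} removes $F_\tau$ and gives $Lw=(a-1)\partial_t(v_t\chi)$. This says that $(v-w,v)$ solves \eqref{ITP} locally, with $A=aI$ and $n=1$.

It remains to make the example global. Let $\Omega$ be a bounded domain that agrees with $\{W>0\}$ in $B_{R/3}$ and has smooth boundary elsewhere. Let $\zeta\in C_c^\infty(B_{R/4})$ satisfy $0\le\zeta\le1$ and equal $1$ on $B_{R/8}$, which contains $P$. In $\Omega$ set
\[
u=v-\zeta w,\qquad Q=a\nabla(v-w)-\nabla v,\qquad \mathbf j=\nabla v+\zeta Q .
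\]
Then $u=v$ and $\nu^\top\mathbf j=\partial_\nu v$ on $\partial\Omega$, and $\nabla\cdot\mathbf j=-k^2u+\nabla\zeta\cdot Q$. Put $a_\zeta=1+(a-1)\zeta$, $p=\nabla u$ and $e=\mathbf j-a_\zeta p$, and define
\[
A=a_\zeta I+\frac{ep^\top+pe^\top}{|p|^2}-\frac{(e\cdot p)\,pp^\top}{|p|^4},\qquad n=1-\frac{\nabla\zeta\cdot Q}{k^2u}.
\]
The functions $e$ and $\nabla\zeta$ vanish outside $B_{R/4}\setminus B_{R/8}$, and there the fractions are read as zero. In this annulus the boundary is smooth, and all the functions are smooth up to it. The interior $C^{1,1}$ estimate for $W$ gives $\|w\|_{C^1(\Omega\cap B_{R/4})}\le C(a-1)$, with $C$ independent of $a$. So if $a$ was chosen close to $1$, the denominators do not vanish in the annulus, $A$ is positive definite and $n>0$. Finally $A\nabla u=\mathbf j$, so $(u,v)$ solves \eqref{ITP}.
\end{example}

\subsection{Incident Fields satisfying the Convexity Condition \eqref{C}}

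Suppose the plane wave $e^{\mathrm ik\xi\cdot x}$ is not scattered, and that $(A-I)\xi\ne0$ on $\partial\Omega$. At a boundary point $P$ we may use $v=\sin k\xi\cdot(x-P)$, for which $V(P)\neq0$. If $d=2$, the entire boundary is then $C^\infty$, and analytic for analytic coefficients.

If $d\ge3$ and $A$ is either constant or of the form $a(x)I$, the integral curves are straight lines. Then \eqref{C} holds at every boundary point of a strictly convex $\Omega$. Consequently \emph{a strictly convex inhomogeneity of this kind scatters the plane wave unless its entire boundary is $C^\infty$}. No initial regularity is assumed here, and the singularities may lie wholly on the shadow boundary.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Theorem \ref{main}(b). Where $\phi_t\ne0$ the boundary is analytic by \cite[Theorem 2.1]{CVX}, whose proof is local. So let $\phi_t(0)=0$. A linear change of variables that preserves the direction of $\partial_t$ gives $\nabla\phi(0)=0$ and $a_{ij}(0)=\delta_{ij}$. The system \eqref{sys} persists, with $g$ and $L_1$ multiplied by a constant. By Lemma \ref{smoothdom}, $f$ and $g$ are $C^1$ across $\partial\Omega$ and smooth up to it from each side. They are analytic off $\partial\Omega$. They are also analytic up to $\partial\Omega$ wherever it is analytic, since $J$ may then be taken from the Cauchy--Kovalevskaya theorem.

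Write $\wt F(x',s)=F(x',\phi(x')+s)$ for $|x'|,|s|\le\delta_0$, and let $\nabla'$ be the gradient in $x'$. Put
\[
U=\big(x',s,\phi,\nabla\phi,(\wt{\nabla^if},\wt{\nabla^ig})_{i\le2}\big),\qquad Z=(\nabla^2\phi,\wt{\nabla^3f},\wt{\nabla^3g}),\qquad H=\wt{\nabla^3f}\big|_{s\le0}.
\]
Then $\nabla U$ is affine in $Z$, with coefficients analytic in $U$. For $s\le0$ we have
\begin{equation}\label{tr}
(\partial_t-\phi_t\partial_s)H=\wt{\nabla^3g},\qquad \partial_sH=\mathcal M(U)\nabla'H+\mathcal R(U,H),
\end{equation}
where $\mathcal M,\mathcal R$ are analytic and $\mathcal R$ is affine in $H$. The first equation comes from \eqref{sys}. For the second, note that $\nabla'H$ and the equation $\partial_d^2Lf=0$ form a linear system for $\wt{\nabla^4f}$ which is injective at the origin, hence nearby.

The plan is to control $Z$ by $H$ through elliptic estimates, and $H$ by a small multiple of $Z$ through \eqref{tr}. We use the norm $\|F\|=\sup|F|+[F]_\alpha$, where the H\"older seminorm is taken separately on $s\ge0$ and $s\le0$. We treat $d\geq3$ first.

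\medskip\noindent
\textbf{The weights.} Let $p\ge1$ be the order of the zero of $\phi_t(\cdot,0)$ at $0$, and let $\alpha=1/(2p)$. Let $K$ be large and $T=K^{-2}$. Choose $\delta\le T$ so that $\phi_t\neq0$ for $T/2\le|t|\le T$, $|x''|\le\delta$. Let $t_0(x'')$ minimize $\phi(\cdot,x'')$ on $[-T,T]$. By \eqref{C}, $(t-t_0)\phi_t\ge0$. Between $t_0(x'')$ and $t_0(\bar x'')$ the functions $\phi_t(\cdot,x'')$ and $\phi_t(\cdot,\bar x'')$ have opposite signs, so both are $O(|x''-\bar x''|)$. On the other hand $|\partial_t^p\phi_t|\ge c$, so $\sup_I|\phi_t|\ge c|I|^p$ on every interval $I$. Hence $[t_0]_{2\alpha}\le C$.

Take cutoffs $\eta_1(t)$ and $\eta(x'')$ with values in $[0,1]$, supported in $|t|<T$ and $|x''|<\delta$, and equal to $1$ for $|t|\le T/2$ and $|x''|\le\delta/2$. Let $\theta\ge0$ be a mollifier supported in the unit ball. For small $r$ define
\[
\rho_0=r\eta,\qquad t_r(x'')=\int t_0\big(x''+\rho_0(x'')z\big)\theta(z)\,dz,\qquad\rho^\pm=\rho_0\eta_1e^{\pm K(t-t_r)} .
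\]
Below, constants $C$ do not depend on $K$ or $r$, and $o(1)$ refers to $r\to0$ with $K$ fixed. Neither depends on the numbers $M,m_j$ introduced shortly. On $|t|\le T$,
\begin{equation}\label{wts}
|t_r-t_0|\le Cr^{1/p},\quad[t_r]_{2\alpha}\le C,\quad\|e^{\pm K(t-t_r)}\|\le C,\quad\|\rho^\pm\|+\|\nabla\rho^\pm\|=o(1).
\end{equation}
The first two bounds are immediate. The third holds because $[t-t_r]_\alpha\le C\sqrt T$ by interpolation. For the last, $|\nabla^it_r|\le C\rho_0^{2\alpha-i}$ for $i=1,2$ where $\rho_0>0$. So $\rho_0\nabla t_r$ is bounded in $C^{0,2\alpha}$ and tends to zero uniformly. Since $t_r$ is an average of values of $t_0$ at points within distance $\rho_0$, we also have, for $|t|<T$,
\begin{equation}\label{sign}
\pm\phi_t\ge-C_1\rho_0\qquad\text{where }\pm(t-t_r)\ge0 .
\end{equation}

Let $m_j>0$ be non-increasing, with $m_0=1$ and $m_{i+j}\le m_im_j$, and let $M\geq1$. For multi-indices $\gamma$ in the variables $x'$ put
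\[
F_\gamma^\pm=\frac{(\rho^\pm)^{|\gamma|}\partial^\gamma F}{\gamma!},\qquad\cN(F)=\sum_\pm\sum_{1\le|\gamma|\le M}m_{|\gamma|}\|F^\pm_\gamma\| .
\]
We often omit the sign. By Leibniz' rule $\|F\|+\cN(F)$ is an algebra norm, and
\[
\cN(FG)\le\|F\|\cN(G)+\cN(F)\|G\|+\cN(F)\cN(G).
\]
Taylor expansion then gives $\cN(\Phi(F))\le C_\Phi\cN(F)$ when $\Phi$ is analytic near the range of $F$ and $\cN(F)$ is small. We also use the identities
\begin{equation}\label{ids}
\gamma_iF_\gamma=\rho\,(\partial_iF)_{\gamma-e_i},\qquad\nabla(F_\gamma)=(\nabla F)_\gamma+\nabla\rho\sum_i(\partial_iF)_{\gamma-e_i}.
\end{equation}

\medskip\noindent
\textbf{Claim.} \emph{Given $\vartheta\in(0,1]$, one can fix $\delta_0$, $K$ and $r_*$ so that, for $r\le r_*$, the bound $\cN(Z)\le1$ implies $\cN(Z)\le1/2$ in each of the following cases:}
\begin{enumerate}
\item[(I)] $KM\sup|t_r-t_0|\le1$;
\item[(II)] $m_{j+1}\ge\vartheta m_j$ \emph{for all $j$, and} $m_{M+1}(M+1)^{1/2}\sum_\pm\sum_{|\gamma|=M+1}\|Z_\gamma^\pm\|\le1$.
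\end{enumerate}

Assume $\cN(Z)\le1$. The first identity in \eqref{ids} gives $\cN(F)\le o(1)(\|\nabla'F\|+\cN(\nabla'F))$. We apply it to the components of $U$, starting with $\nabla\phi$ and proceeding from higher to lower order. This gives $\cN(U)=o(1)$, and so $\cN(\Phi(U))=o(1)$ for every analytic $\Phi$.

\medskip\noindent
\textbf{The elliptic estimate.} We show that
\begin{equation}\label{ell}
\cN(Z)\le C_0\big(\cN(H)+\delta_0^{1/2}\big)+o(1),
\end{equation}
with $C_0$ independent of $\delta_0$. Call an expression \emph{negligible} if it has the form $BZ+\Phi(U)$, where $\Phi$ is analytic and $B$ is an analytic function of $(x',s,\phi,\nabla\phi)$ vanishing at the origin. For such an expression $\cN\le C\delta_0^{1/2}+o(1)$.

For compactly supported vector fields $Y$ on a closed half-space, the Schauder estimates for the Dirichlet and Neumann problems \cite{ADN} give
\begin{equation}\label{dc}
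[\nabla Y]_\alpha\le C\big([\operatorname{div}Y]_\alpha+[\operatorname{curl}Y]_\alpha+[\nabla'Y^\flat]_\alpha\big).
\end{equation}
Here $Y^\flat$ is the boundary value of either the tangential part or the normal component of $Y$. By even and odd reflection, \eqref{dc} also holds for piecewise $C^{1,\alpha}$ fields on the two half-spaces, with $Y^\flat$ the jump of $Y$.

We apply these estimates to $Y_\gamma$, multiplied by a cutoff in $s$, where $Y=\wt{\nabla\partial_if}$ or $Y=\wt{\nabla\partial_ig}$, and we sum over $\gamma$ with the weights $m_{|\gamma|}$. These functions vanish for $|x'|=\delta_0$, so their suprema are bounded by $C\delta_0^\alpha$ times their seminorms. By \eqref{wts} and \eqref{ids}, commuting $\nabla$ with the weights and the cutoff costs $o(1)$. Where the cutoff differs from $1$, $\wt{\nabla^3f}$ and $\wt{\nabla^3g}$ are analytic functions of $U$ and contribute $o(1)$.

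For these fields $\nabla Y$ consists of components of $Z$ plus negligible terms, and $\operatorname{curl}Y$ is negligible. By \eqref{sys}, $\operatorname{div}Y$ is negligible in the case of $f$; in the case of $g$ it contains in addition a linear expression in $\wt{\nabla^3f}$. With $\mathbf n=(-\nabla\phi,1)$, the jump of $\nabla^2f$ is $\mathbf n\mathbf n^\top/(a_{ij}\mathbf n_i\mathbf n_j)$. The jump of $\nabla^2g$ is likewise an analytic function of $(x',\phi,\nabla\phi)$.

First take $Y=\wt{\nabla\partial_if}$ with $i<d$. The jump of its tangential part is quadratic in $\nabla\phi$, so the gradient of this jump is negligible. Thus \eqref{dc} on $s\geq0$ bounds $\cN(\nabla Y)$ by the right side of \eqref{ell}. The gradient of the jump of its normal component is $-\nabla\partial_i\phi$ plus a negligible term, so $\cN(\nabla^2\phi)$ obeys the same bound. Now all jumps are controlled. The two-sided estimate, applied first to $f$ and then to $g$, proves \eqref{ell}.

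We fix $\delta_0$ with $C_0\delta_0^{1/2}\le1/8$. From now on $C$ may depend on $\delta_0$.

\medskip\noindent
\textbf{The transport estimate.} On $s\le0$ put $|F|_j=(Kj)^{1/2}\sup|F|+[F]_\alpha$. Define $\cN_*(H)\ge\cN(H)$ by using $|H_\gamma|_{|\gamma|}$ in place of $\|H_\gamma\|$. In the parts of the support of $\rho^\pm$ where $|t|\ge T/2$ or $s\le-\delta_0/2$, $\nabla'H$ is an analytic function of $U$. By \eqref{ids}, $\sum m_{|\gamma|}|\gamma|\,\|H_\gamma\|=o(1)$ there, so these parts contribute $o(1)$ to $\cN_*(H)$. Let $Q_0$ be the remaining region $|t|\le T/2$, $-\delta_0/2\le s\le0$.

Put $\varepsilon=0$ in case (I) and $\varepsilon=C_1$ in case (II). For $|t|\le T/2$ and $j=|\gamma|$, \eqref{tr} gives
\begin{equation}\label{ode}
\big(\partial_t-(\phi_t\pm\varepsilon\rho_0)\partial_s\mp Kj\big)H^\pm_\gamma=R_\gamma^\pm,
\end{equation}
where
\[
R_\gamma=(\wt{\nabla^3g})_\gamma+\sum_{0\ne\mu\le\gamma}(\phi_t)_\mu(\partial_sH)_{\gamma-\mu}\mp\varepsilon\rho_0(\partial_sH)_\gamma .
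\]
We assert that
\begin{equation}\label{odeest}
\sum_\pm|H_\gamma^\pm|_{j,\,Q_0}\le C\sum_\pm\Big(\frac1{Kj}|R^\pm_\gamma|_{j,\,\{|t|\le T/2\}}+|H_\gamma^\pm|_{j,\,\{|t|=T/2\}}\Big).
\end{equation}
Given $x=(x',s)\in Q_0$, let $\sigma$ be the sign of $t-t_0$ in case (I) and of $t-t_r$ in case (II), with either sign allowed at zero. Follow the characteristic of the equation for $H^\sigma_\gamma$ from $x$ in the direction $\sigma$. Along it $s$ does not increase, by $(t-t_0)\phi_t\ge0$ or by \eqref{sign}. It reaches $|t|=T/2$ at a point $x_e$ after a time $\tau_e$, and
\[
H^\sigma_\gamma(x)=e^{-Kj\tau_e}H^\sigma_\gamma(x_e)-\sigma\int_0^{\tau_e}e^{-Kj\tau}R^\sigma_\gamma\,d\tau,\qquad H_\gamma^{-\sigma}=e^{-2\sigma Kj(t-t_r)}H_\gamma^\sigma .
\]
In both cases the last exponential is at most $e^2$ at $x$. This proves the supremum part of \eqref{odeest}.

For the seminorm it suffices, by the usual chain argument, to consider pairs with $|x-\bar x|\le c|s|$. We may also assume $Kj|x-\bar x|^{2\alpha}\le1$, since otherwise the supremum bound suffices. The characteristic from $\bar x$ in the same direction $\sigma$ stays within $C|x-\bar x|$ of the one from $x$, and hence in $s<0$. So both formulas hold at $\bar x$ too. By \eqref{wts}, $Kj\tau_e$ and $Kj(t-t_r)$ change between $x$ and $\bar x$ by at most $CKj|x-\bar x|^{2\alpha}\le C(Kj)^{1/2}|x-\bar x|^\alpha$. Subtracting the formulas proves \eqref{odeest}.

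We next estimate $R_\gamma$. By \eqref{ids}, each $(\phi_t)_\mu$ is $\rho$ times a term $(\partial_i\phi_t)_{\mu-e_i}/\mu_i$. Also $\rho_0=e^{\mp K(t-t_r)}\rho^\pm$ for $|t|\le T/2$. In each case we move the factor $\rho$ onto $\partial_sH$, and use the second equation in \eqref{tr} together with $\rho(\partial_iH)_\mu=(\mu_i+1)H_{\mu+e_i}$. This gives
\[
R_\gamma=R_\gamma'+\sum_{\gamma'\neq0}|\gamma'|B_{\gamma\gamma'}H_{\gamma'},
\]
where $|\gamma'|\le|\gamma|$ in case (I) and $|\gamma'|\le|\gamma|+1$ in case (II). Here $R'_\gamma$ collects the terms with $\wt{\nabla^3g}$ and $\mathcal R$. The coefficients $B_{\gamma\gamma'}$ come from $\nabla\phi_t$ and $\mathcal M(U)$, and their indices have total order $|\gamma|-|\gamma'|$, or one more in the term containing $\varepsilon$. Therefore, by $\cN(Z)\le1$ and \eqref{wts},
\[
\sum_\gamma m_{|\gamma|}\|R'_\gamma\|\le C,\qquad\sum_\gamma m_{|\gamma|}\|B_{\gamma\gamma'}\|\le C\vartheta^{-1}m_{|\gamma'|}.
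\]
Note that $(j'/j)|F|_j\le2|F|_{j'}$ for $1\le j'\le2j$. Summing \eqref{odeest}, we obtain
\[
\cN_*(H)\le CK^{-1/2}+\frac C{K\vartheta}\big(\cN_*(H)+K^{1/2}\big)+o(1).
\]
The term $K^{1/2}$ accounts for $|\gamma'|=M+1$, which occurs only in case (II). We fix $K$ large and then $r_*$ small, so that $C_0\cN(H)\le1/8$ and the term $o(1)$ in \eqref{ell} is at most $1/4$. This proves the Claim.

\medskip\noindent
\textbf{Removal of the dependence on $M$.} Let $\mathcal S(r,M)$ be the statement that $\cN(Z)\le1$ when $m_j\equiv1$. It holds whenever $r\le r_*$ and (I) is satisfied. Indeed, take $m_j=\tau^j$ and let $\tau$ increase from near $0$ to $1$. By the Claim and continuity, $\cN(Z)$ never reaches $1$.

Let $\Theta=4^p$. By \eqref{wts}, the quotient of the weights $\rho^\pm$ belonging to $r$ and to $r/\Theta$ has norm at most a constant $C_2\ge1$ that is independent of $K$. We use the Claim with $\vartheta=(2C_2)^{-2}$, and show that
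\begin{equation}\label{desc}
\mathcal S(r/\Theta,\,2M+1)\ \Longrightarrow\ \mathcal S(r,M)\qquad\text{for }r\le r_* .
\end{equation}
The hypothesis gives $\sum_\pm\sum_{|\gamma|=j}\|Z^\pm_\gamma\|\le C_2^j$ at scale $r$, for $1\le j\le2M+1$. Take $2M$ in place of $M$, and $m_j=\vartheta^{(j-\lambda)_+}$ with $0\le\lambda\le M$. Condition (II) holds, because $\vartheta^{M+1}(2M+1)^{1/2}C_2^{2M+1}\le1$. For $\lambda=0$ we have $\cN(Z)\le\sum_{j\ge1}(\vartheta C_2)^j\le1$. By the Claim and continuity in $\lambda$, $\cN(Z)\le1$ for $\lambda=M$ as well. This proves \eqref{desc}.

Given $M$, let $M_0=M$, $M_{i+1}=2M_i+1$ and $r_i=\Theta^{-i}r_*$. Then $M_ir_i^{1/p}\le(3/4)^iMr_*^{1/p}$. By \eqref{wts}, (I) holds for $(r_i,M_i)$ when $i$ is large. Repeated use of \eqref{desc} gives $\mathcal S(r_*,M)$. Since $M$ is arbitrary and $\rho^\pm\ge e^{-2}r_*$ near $0$,
\[
|\partial^\gamma\nabla^2\phi|\le\gamma!\,(e^2/r_*)^{|\gamma|}\qquad\text{near $0$, for all }\gamma\ne0 .
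\]
Thus $\phi$ is analytic.

\medskip\noindent
\textbf{The planar case.} Take $\alpha=1/2$ and $\rho^\pm=r\eta_1(t)$, with a cutoff $\eta_1$ supported in $|t|<\delta_0$. The proof of \eqref{ell} is unchanged. Now $\nabla'=\partial_t$, and \eqref{tr} gives
\[
(I-\phi_t\mathcal M)\,\partial_tH=\phi_t\mathcal R+\wt{\nabla^3g}.
\]
For small $\delta_0$ this makes $\nabla'H$ affine in $Z$, with coefficients analytic in $U$. So $\cN(Z)\le1$ implies $\cN(H)=o(1)$ by \eqref{ids}, and then $\cN(Z)\le1/2$ by \eqref{ell}, for every $M$. Continuity in $\tau$ with $m_j=\tau^j$ gives $\mathcal S(r_*,M)$ for all $M$. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\small
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.
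\bibitem{Bai} C. Baiocchi, Su un problema di frontiera libera connesso a questioni di idraulica, \emph{Ann. Mat. Pura Appl.} 92 (1972), 107--127.
\bibitem{Bla} I. Blank, Sharp results for the regularity and stability of the free boundary in the obstacle problem, \emph{Indiana Univ. Math. J.} 50 (2001), 1077--1112.
\bibitem{Caf} L. A. Caffarelli, The obstacle problem revisited, \emph{J. Fourier Anal. Appl.} 4 (1998), 383--402.
\bibitem{CKS} L. A. Caffarelli, L. Karp and H. Shahgholian, Regularity of a free boundary with application to the Pompeiu problem, \emph{Ann. of Math.} 151 (2000), 269--292.
\bibitem{CCH} F. Cakoni, D. Colton and H. Haddar, \emph{Inverse Scattering Theory and Transmission Eigenvalues}, SIAM, 2016.
\bibitem{CV} F. Cakoni and M. S. Vogelius, Singularities almost always scatter: regularity results for non-scattering inhomogeneities, arXiv:2104.05058.
\bibitem{CVs} F. Cakoni and M. S. Vogelius, Transmission eigenvalues and non-scattering, arXiv:2602.06250.
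\bibitem{CVX} F. Cakoni, M. S. Vogelius and J. Xiao, On the regularity of non-scattering anisotropic inhomogeneities, arXiv:2208.13231.
\bibitem{CX} F. Cakoni and J. Xiao, On corner scattering for operators of divergence form and applications to inverse scattering, \emph{Comm. Partial Differential Equations} 46 (2021), 413--441.
\bibitem{DS} D. De Silva and O. Savin, A note on higher regularity boundary Harnack inequality, arXiv:1403.2588.
\bibitem{EK} Yu. V. Egorov and V. A. Kondrat'ev, The oblique derivative problem, \emph{Math. USSR-Sb.} 7 (1969), 139--169.
\bibitem{HV} N. Hovsepyan and M. S. Vogelius, Scattering of plane waves and a modified Pompeiu criterion, arXiv:2610.30329.
\bibitem{Kato} K. Kato, New idea for proof of analyticity of solutions to analytic nonlinear elliptic equations, \emph{SUT J. Math.} 32 (1996), 157--161.
\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa} 4 (1977), 373--391.
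\bibitem{KSS1} P.-Z. Kow, M. Salo and H. Shahgholian, On scattering behavior of corner domains with anisotropic inhomogeneities, \emph{SIAM J. Math. Anal.} 56 (2024), 4834--4853.
\bibitem{KSS2} P.-Z. Kow, M. Salo and H. Shahgholian, On scattering behavior of corner domains with anisotropic inhomogeneities: part II, arXiv:2512.18175.
\bibitem{Ric} S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, \emph{J. Fluid Mech.} 56 (1972), 609--618.
\bibitem{SS} M. Salo and H. Shahgholian, Free boundary methods and non-scattering phenomena, arXiv:2106.15154.
\bibitem{Sim} L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\end{thebibliography}
\end{document}
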